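\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\dtv{d_{\mathrm{TV}}}
\def\dH{d_{\mathrm{H}}}
\def\ii{\mathrm{i}}

\begin{document}

\title{Optimal rates in the diffusive limit of stochastic box-ball systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keating, Kim, Loeser and Lyu proved that the stochastic box-ball system with $d$ balls converges weakly, under diffusive scaling, to an obliquely reflecting Brownian motion in the Weyl chamber. We show that the two processes can be coupled so that, before any rescaling, their distance up to time $n$ is almost surely $O(\log n)$. This order is optimal. The result holds for every number of balls, every capacity and every error probability, including parameters for which the Skorokhod problem has no unique solution. We also prove a local limit theorem. For at least three balls and capacity at least two, the worst-case total variation error at time $n$ has exact order $(\log n)/\sqrt n$. The logarithm comes from $3$-solitons, which translate the whole configuration by $\beta\log n$. We identify $\beta$ and show that the error is $O(1/\sqrt n)$ once this translation is included.
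\end{abstract}

\maketitle

\section{Introduction}

\subsection{The stochastic box-ball system}
Place $d$ balls in boxes indexed by $\Z$, at most one to a box. In one time step an initially empty carrier of capacity $c\in\{1,2,\dots,\infty\}$ visits the boxes from left to right. At an occupied box, if it is not full, it picks up the ball with probability $1-\eps$, independently of everything else. At an empty box, if it is not empty, it drops one ball. This is the \emph{stochastic box-ball system} (SBBS) of Keating, Kim, Loeser and Lyu \cite{KKLL}. For $\eps=0$ and $c=\infty$ it is the soliton automaton of Takahashi and Satsuma \cite{TS}. As in \cite{KKLL}, a run of $k$ adjacent balls is called a \emph{$k$-soliton}.

Throughout, $d$, $c$ and $\eps\in(0,1)$ are fixed, and
\[
p=1-\eps,\qquad v=\eps(1-\eps),\qquad
q=\begin{cases}p&\text{if }c\ge2,\\0&\text{if }c=1.\end{cases}
\]
Let $\zeta_n(i)$ be the position of the $i$th ball from the left at time $n$, and put $X_n(i)=\zeta_n(i)-i$. Then $X$ is a Markov chain on $\Lambda=S\cap\Z^d$, where $S=\{x\in\R^d:x_1\le\dots\le x_d\}$ is the Weyl chamber. The \emph{gap} $g_i(x)=x_{i+1}-x_i$ counts the empty boxes between balls $i$ and $i+1$. For real $t$ we write $X_t=X_{\lfloor t\rfloor}$.

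\subsection{The diffusive limit}
Let $\one=(1,\dots,1)$ and $R_i=qe_i+e_{i+1}$. Let $Z$ be the semimartingale reflecting Brownian motion (SRBM) in $S$ given by
\begin{equation}\label{eq:Z}
Z_t=Z_0+pt\one+\sqrt v\,B_t+\sum_{i=1}^{d-1}L_i(t)R_i .
\end{equation}
Here $B$ is a standard Brownian motion in $\R^d$, and $L_i$ is continuous, nondecreasing, starts at $0$ and grows only when $g_i(Z)=0$. The matrix $(g_i(R_j))$ has positive definite symmetric part, hence is completely-$\mathcal S$. So $Z$ exists, is unique in law and is strong Markov \cite{DW}.

The main theorem of \cite{KKLL}, Theorem 2.6 there, says that $n^{-1/2}(\zeta_{\lfloor nt/p\rfloor}-nt\one)$ converges weakly to $\mathcal W_t=Z_{t/p}-t\one$ with $Z_0=0$. Its proof is by compactness and gives no rate.

\subsection{Overview of main results}
We determine the size of the error in this theorem, both along the path and at a fixed time.

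Theorem \ref{thm:strong} gives a coupling in which
\[
\sup_{t\le n}|X_t-Z_t|=O(\log n)\qquad\text{almost surely},
\]
and shows that no coupling achieves $o(\log n)$. This is the rate found by Koml\'os, Major and Tusn\'ady \cite{KMT} for a free random walk. Theorem \ref{thm:wass} gives the Wasserstein rate $n^{-1/2}$ on path space, up to a power of $\log n$.

Theorem \ref{thm:llt} is a local limit theorem, uniform in the initial and final configurations. Theorem \ref{thm:shift} identifies the first correction to the diffusive limit. The limit itself sees only $2$-solitons, while $3$-solitons add a deterministic translation $\beta\log n$. In particular
\[
\E\,\zeta_n(i)=(1-\eps)n+\mu_i\sqrt n+\beta\log n+O(1),
\]
which answers the question on ball positions in \cite[Section 3.1]{KKLL}.

Strong approximations of reflected processes are usually obtained by coupling the driving noises and applying a Lipschitz Skorokhod map. This works for $c=1$, where $X$ is exactly the reflection of a random walk. For $c\ge2$ there are two obstacles. First, the random pushes at the boundary add a martingale of size $n^{1/4}$. Second, the Skorokhod map need not exist. For $d=3$ the normalized reflection matrix of the gaps has off-diagonal entries $p/\eps$ and $-1/\eps$. By an example of Mandelbaum (see \cite[Section 1]{BB}), the deterministic Skorokhod problem then has non-unique solutions when $\eps<(\sqrt5-1)/2$.

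We therefore cut time into segments whose lengths depend on the distance to a triple collision. Away from triple collisions the system splits into pairs and single balls, and we absorb the boundary martingale into the bulk noise. Near them we use the local limit theorem. In each segment the error inherited from the previous one is removed by a small change of law. The squared Hellinger distances of these changes have a finite expected sum.

\subsection{Related work}
We know of no earlier rate of convergence for the SBBS. For queueing networks, strong approximations by reflecting Brownian motion with errors of order about $n^{1/4}$ go back to Horv\'ath \cite{Ho}; see \cite{BL,CDG} for recent versions. These rely on a Lipschitz Skorokhod map. Local limit theorems for random walks perturbed at one point, in which logarithms also appear in dimension two, are proved in \cite{GL}.

Brownian particles with point interactions of the type \eqref{eq:Z} were studied by Gutkin and Kac \cite{GK}. The transition density was found by Warren \cite{Wa} for $q=0$ and by Sasamoto and Spohn \cite{SS} for $-1<q<0$. We need the same formula for $0\le q<1$ and derive it from an identity of Tracy and Widom \cite{TW}. The Gaussian bound for $X$ uses the method of Nash \cite{Na}. Steering two processes together and paying through Girsanov's theorem is the idea of asymptotic coupling; see \cite{HMS}. The lower bound in Theorem \ref{thm:strong} is the classical argument based on long increments \cite{ER}.

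\subsection{Organization}
Section \ref{sec:results} states the results and Section \ref{sec:open} lists what remains open. Sections \ref{sec:micro} and \ref{sec:kernel} contain estimates for $X$ and $Z$. The fixed-time results are proved in Section \ref{sec:llt} and the pathwise results in Section \ref{sec:strong}. No result of \cite{KKLL} is used in the proofs.

\section{Statement of main results}\label{sec:results}

The letters $a$ and $C$ denote positive constants that may change from line to line. Unless indicated, they depend only on $d$, $c$ and $\eps$.

\subsection{Strong approximation}

\begin{theorem}[Optimal strong invariance principle]\label{thm:strong}
Let $X_0=Z_0=x\in\Lambda$, and write $\Delta_n=\sup_{t\le n}|X_t-Z_t|$.
\begin{enumerate}
\item[(a)] There is a coupling in which $\limsup_{n\to\infty}\Delta_n/\log n\le C$ almost surely.
\item[(b)] In every coupling, $\liminf_{n\to\infty}\Delta_n/\log n\ge a$ almost surely.
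\item[(c)] For every $u\ge1$ there is a coupling in which
\[
\P\big(|X_t-Z_t|\le C(u+\log(1+t))\text{ for all }t\ge0\big)\ge1-Cu^{-a}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Wasserstein rate on path space]\label{thm:wass}
In the same setting, for all large $n$,
\[
a\log n\le\inf\E\Delta_n\le C\log^7n,
\]
where the infimum is over all couplings.
\end{theorem}

For fixed $x$, Theorem \ref{thm:strong}(a),(b) and Theorem \ref{thm:wass} also hold with $Z_0=0$; see Lemma \ref{lem:start}. Dividing by $\sqrt n$ then recovers \cite[Theorem 2.6]{KKLL}, with a rate.

\subsection{Local limit theorem and the logarithmic shift}
Let $P_n(x,y)=\P_x(X_n=y)$, and let $K_t(x,y)$ be the transition density of $Z$, given explicitly in \eqref{eq:K}. Put
\[
G_t(x,y)=t^{-d/2}\exp\big(-a|y-x-pt\one|^2/t\big).
\]
The distance to a triple collision is measured by $\rho(x)=\min_i(x_{i+2}-x_i)$, with $\rho=\infty$ if $d\le2$. Set
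\[
\Theta_n(x)=1+\log_+\frac{\sqrt n}{1+\rho(x)}\quad\text{if $c\ge2$ and $d\ge3$},\qquad \Theta_n(x)=1\quad\text{otherwise}.
\]

\begin{theorem}[Local limit theorem]\label{thm:llt}
For all $n\ge1$ and $x,y\in\Lambda$,
\[
|P_n(x,y)-K_n(x,y)|\le C\,\frac{\Theta_n(x)+\Theta_n(y)}{\sqrt n}\,G_n(x,y).
\]
\end{theorem}

Let $\alpha_i$ be the value at $(0,0)$ of the continuous joint density of $g_i(Z_1)$ and $g_{i+1}(Z_1)$ when $Z_0=0$. Define
\begin{equation}\label{eq:beta}
\beta=\kappa\,\frac{\sum_{i=1}^{d-2}(-q)^{i-1}\alpha_i}{\sum_{i=1}^{d}(-q)^{i-1}},
\qquad
\kappa=\begin{cases}0&\text{if }c=1,\\p^4(2-p)&\text{if }c=2,\\p^3(1+p)&\text{if }c\ge3.\end{cases}
\end{equation}

\begin{theorem}[Logarithmic shift]\label{thm:shift}
For every $x\in\Lambda$ there is a constant $C_x$ such that, for all $n\ge1$ and $y\in\Lambda$,
\[
\big|P_n(x,y)-K_n\big((\beta\log n)\one,y\big)\big|\le C_x\,\frac{\Theta_n(y)}{\sqrt n}\,G_n(0,y).
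\]
For $d=3$,
\[
\beta=\frac{3\sqrt3\,\eps\,\kappa}{4\pi p(1-v)^2}.
\]
\end{theorem}

For $z\in S$, let $[z]\in\Lambda$ be the point with first coordinate $\lfloor z_1\rfloor$ and gaps $\lfloor g_i(z)\rfloor$. The \emph{cells} $\{z:[z]=y\}$, $y\in\Lambda$, are translates of one parallelepiped of volume one, and they partition $S$.

\begin{corollary}[Sharp rates and expected positions]\label{cor:tv}\leavevmode
\begin{enumerate}
\item[(a)] Let $X_0=Z_0=x$. If $c\ge2$ and $d\ge3$, then for all large $n$,
\[
\frac{a\log n}{\sqrt n}\le\sup_{x\in\Lambda}\dtv(X_n,[Z_n])\le\frac{C\log n}{\sqrt n}.
\]
If $c=1$ or $d\le2$, the supremum is at most $C/\sqrt n$.
\item[(b)] If $X_0=x$ and $Z_0=0$, then $\dtv\big(X_n,[Z_n+(\beta\log n)\one]\big)\le C_x/\sqrt n$.
\item[(c)] Let $\mu_i=\E_0Z_1(i)-p$. For every initial configuration and every $i$,
\[
\E\,\zeta_n(i)=pn+\mu_i\sqrt n+\beta\log n+O(1).
\]
\end{enumerate}
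\end{corollary}

For $d=2$ the gap of $Z$ is a reflecting Brownian motion with variance $2v$, so $(\mu_1,\mu_2)=\frac{2}{1-q}\sqrt{v/\pi}\,(q,1)$. These values differ from the two-ball constants printed in \cite[Corollary 2.4]{KKLL}.

\section{Conjectures and open problems}\label{sec:open}

\subsection{Exponential tails}
We conjecture that some coupling satisfies $\P(\Delta_n>u)\le n^Ce^{-au}$ for all $u$. This would replace $\log^7n$ by $\log n$ in Theorem \ref{thm:wass}. For $c\ge2$ we prove it only when $d\le2$ (Proposition \ref{prop:two}).

\subsection{The sign of the shift}
For $d\ge4$ the numerator in \eqref{eq:beta} is an alternating sum. We do not determine its sign or the parameters at which it vanishes.

\subsection{Varying parameters}
Our constants are not uniform in $d$ or $\eps$. How fast may $d$ grow, or $\eps$ decay, before the approximation by $Z$ fails?

\section{Microscopic estimates}\label{sec:micro}

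In one step each coordinate of $X$ increases by at most $2d$. Off $\partial S$ the increments are independent Bernoulli$(p)$ variables. Let
\[
b(x)=\E_xX_1-x-p\one ,
\]
a bounded function that vanishes off $\partial S$.

\begin{lemma}\label{lem:drift}
Let $x\in\Lambda\cap\partial S$.
\begin{enumerate}
\item[(a)] If $i$ is the least index with $g_i(x)=0$, then $b_j(x)=0$ for $j<i$, $b_i(x)\ge0$, and $g_i(b(x))\ge v$.
\item[(b)] If $c=1$ or $\rho(x)\ge2$, then $b(x)$ lies in the span of $\{R_i:g_i(x)=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The carrier is empty when it reaches each of the first $i$ balls. So the first $i-1$ balls move freely, and coordinate $i$ increases whenever ball $i$ is picked up. Gap $i$ cannot decrease, and it increases if ball $i$ is skipped and ball $i+1$ is picked up.

(b) If $c=1$, the carrier is empty at the start of every maximal run of balls, and the first coordinate of the run makes a Bernoulli$(p)$ step. Since $R_i=e_{i+1}$, the claim follows. If $c\ge2$ and $\rho(x)\ge2$, the configuration consists of single balls followed by at least one empty box and adjacent pairs followed by at least two. These groups move independently. A pair moves by
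\begin{equation}\label{eq:pair}
(0,0),\ (0,1),\ (1,1),\ (2,2)\quad\text{with probabilities}\quad\eps^2,\ v,\ v,\ p^2,
\end{equation}
so the pair $(i,i+1)$ contributes $pR_i$ to $b(x)$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $N_n=\#\{k<n:X_k\in\partial S\}$. For all starting points, $n\ge1$, $t>0$ and $u>0$,
\begin{gather*}
\P\Big(N_n+\max_{k\le n}|X_k-X_0-pk\one|>u\Big)\le Ce^{-au^2/n},\\
\P\Big(\sup_{s\le t}|Z_s-Z_0-ps\one|>u\Big)\le Ce^{-au^2/t}.
\end{gather*}
\end{lemma}

\begin{proof}
The process $M_k=X_k-X_0-pk\one-\sum_{j<k}b(X_j)$ is a martingale with bounded increments. Let $N^i$ count the times $k<n$ at which $i$ is the least index of a zero gap. If $s\le t$ are the first and last of these times, Lemma \ref{lem:drift}(a) gives
\[
0=g_i(X_t)-g_i(X_s)\ge g_i(M_t-M_s)+v(N^i-1)-C\sum_{j<i}N^j .
\]
By induction on $i$, $N_n\le C(1+\max_{k\le n}|M_k|)$. Azuma's inequality proves the first bound.

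Similarly, the reflection term in $g_i(Z)$ is $(1-q)L_i+qL_{i+1}-L_{i-1}$, where $L_0=L_d=0$. Comparing the first and last zeros of $g_i(Z)$ in $[0,t]$ gives $(1-q)L_i(t)\le C\sup_{s\le t}|B_s|+L_{i-1}(t)$. The second bound follows.
\end{proof}

Write $x^*=(-x_d,\dots,-x_1)$ for the mirror image of $x$.

\begin{lemma}\label{lem:gauss}
For $n\ge1$ and $x,y\in\Lambda$, we have $P_n(x,y)=P_n(y^*,x^*)$ and $P_n(x,y)\le CG_n(x,y)$.
\end{lemma}

\begin{proof}
Let $\eta,\eta'\in\{0,1\}^\Z$ be the occupation variables before and after a step. They determine the load $\Gamma(j)=\sum_{l\le j}(\eta_l-\eta'_l)$ of the carrier. The step is possible exactly when $0\le\Gamma\le c$ and $\Gamma(j)=0$ wherever $\eta_j=\eta'_j=0$. Its probability is then
\[
p^{\#\{\text{up-steps of }\Gamma\}}\;\eps^{\#\{j:\ \eta_j=\eta'_j=1,\ \Gamma(j)<c\}} .
\]
Reflecting space and exchanging $\eta$ with $\eta'$ reverses the path $\Gamma$, which has as many up-steps as down-steps. This proves the symmetry for $n=1$, hence for all $n$. In particular $P_1$ is doubly stochastic.

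If $x$ and $x+e_i$ lie in $\Lambda$, both $P_1(x,x)$ and $P_1(x,x+e_i)$ are at least $a$. Therefore, for finitely supported $f$,
\[
\|f\|_2^2-\|P_1f\|_2^2=\sum_x\operatorname{Var}_xf(X_1)
\ge a\sum_{x,\,x+e_i\in\Lambda}(f(x+e_i)-f(x))^2\ge a\,\|f\|_2^{2+4/d}\,\|f\|_1^{-4/d}.
\]
The last step is the Nash inequality on $\Z^d$, applied to the symmetric extension of $f$. Take $f=P_n(\cdot,y)$, which has $\|f\|_1=1$. Then $u_n=\|P_n(\cdot,y)\|_2^2$ satisfies $u_{n+1}\le u_n-au_n^{1+2/d}$, so $u_n\le Cn^{-d/2}$. The symmetry and the Cauchy--Schwarz inequality give $P_n\le Cn^{-d/2}$.

Finally, for $n\ge2$, write $P_n(x,y)=\sum_wP_k(x,w)P_m(w,y)$ with $k=\lfloor n/2\rfloor$ and $m=n-k$. One of $|w-x-pk\one|$ and $|y-w-pm\one|$ is at least $\frac12|y-x-pn\one|$. Sum the corresponding factor using Lemma \ref{lem:tail} and the symmetry, and bound the other factor by $Cn^{-d/2}$.
\end{proof}

The constant $a$ in $G$ may also decrease from line to line. With this convention, moving an argument of $G_t$ by $O(\sqrt t)$ costs a constant factor, and $P_j\le CG_{j+1}$ for all $j\ge0$. We will use two Gaussian sums. If $A\subset\Lambda$ is the set on which $l$ given gaps are at most $s$, where $s\ge1$, then for $j\ge1$
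\begin{equation}\label{eq:sums}
\sum_{w\in A}G_j(x,w)\le C\Big(\frac{s}{\sqrt j}\Big)^{l},
\qquad
\sum_{w:\,\rho(w)\le1}G_j(x,w)\le\frac Cj\,e^{-a\rho(x)^2/j}.
\end{equation}

\section{The transition density of the SRBM}\label{sec:kernel}

For a permutation $\sigma$ of $\{1,\dots,d\}$, write $w_\sigma=(w_{\sigma(1)},\dots,w_{\sigma(d)})$ and
\[
A_\sigma(w)=\operatorname{sgn}(\sigma)\prod_{i<j}\frac{w_{\sigma(i)}+qw_{\sigma(j)}}{w_i+qw_j}.
\]
Define
\begin{equation}\label{eq:K}
K_t(x,y)=\sum_\sigma\int_{(1+\ii\R)^d}A_\sigma(w)\,
\exp\Big(w\cdot(y-pt\one)-w_\sigma\cdot x+\frac{vt}2\sum_jw_j^2\Big)\frac{dw}{(2\pi\ii)^d}.
\end{equation}
The denominators have real part at least one, so $K$ is smooth for $t>0$. Below, $\nabla$ and $\Delta$ act on $x$.

\begin{proposition}\label{prop:kernel}
The function $K_t$ is the transition density of $Z$. It satisfies $K_t(x,y)=K_t(y^*,x^*)$ and
\begin{equation}\label{eq:pde}
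\partial_tK=\tfrac v2\Delta K+p\one\cdot\nabla K,\qquad R_i\cdot\nabla K=0\quad\text{on }\{g_i(x)=0\}.
\end{equation}
For $x,y\in S$, $t>0$ and every derivative $\partial^j$ of order $j\ge0$ in $(x,y)$,
\begin{equation}\label{eq:Kbounds}
|\partial^jK_t(x,y)|\le C_jt^{-j/2}G_t(x,y),\qquad K_t(x,y)\ge at^{-d/2}e^{-C|y-x-pt\one|^2/t}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: algebraic properties.} Each integrand satisfies the first equation in \eqref{eq:pde}. The product $(qw_{\sigma(i)}+w_{\sigma(i+1)})A_\sigma(w)$ changes sign when $\sigma(i)$ and $\sigma(i+1)$ are exchanged, which gives the boundary condition.

In the term indexed by $\sigma$, each integration variable is attached to one coordinate of $x$ and one of $y$. The amplitude is the product of $-(w'+qw)/(w+qw')$ over all pairs of variables in which $w$ has the smaller $y$-index and the larger $x$-index. This description is unchanged by $(x,y)\mapsto(y^*,x^*)$, which proves the symmetry.

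\emph{Step 2: the initial condition.} Let $f$ be smooth with compact support in the interior of $S$, and put $\hat f(w)=\int f(y)e^{w\cdot y}dy$. We claim that
\begin{equation}\label{eq:initial}
f(x)=\sum_\sigma\int_{(1+\ii\R)^d}A_\sigma(w)e^{-w_\sigma\cdot x}\hat f(w)\frac{dw}{(2\pi\ii)^d},\qquad x\in S.
\end{equation}
Let
\[
\tilde A_\sigma(\xi)=\prod_{i<j,\ \sigma(i)>\sigma(j)}
\left(-\frac{1-q\xi_{\sigma(i)}\xi_{\sigma(j)}-(1-q)\xi_{\sigma(i)}}{1-q\xi_{\sigma(i)}\xi_{\sigma(j)}-(1-q)\xi_{\sigma(j)}}\right).
\]
For $q<0$, Theorem 2.1 of \cite{TW} at time zero, for the exclusion process with ratio $-q$ of left to right rates, states that
\begin{equation}\label{eq:TW}
\sum_\sigma\oint\tilde A_\sigma(\xi)\prod_j\xi_{\sigma(j)}^{k_j}\xi_j^{-l_j-1}\frac{d\xi}{(2\pi\ii)^d}=\delta_{k,l}
\end{equation}
for strictly increasing $k,l\in\Z^d$, the contours being small circles about zero. The Taylor coefficients of $\tilde A_\sigma$ are polynomials in $q$. Hence \eqref{eq:TW} also holds for our $q\in[0,1)$.

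With $\phi(\xi)=(1-\xi)/(1+q\xi)$, a direct computation gives $\tilde A_\sigma(\xi)=A_\sigma(\phi(\xi_1),\dots,\phi(\xi_d))$. Moreover $\operatorname{Re}\phi(\xi)\ge(1-|\xi|)/4$ in the unit disc. So for any $h>0$ we may enlarge the circles to $\xi_j=e^{-hw_j}$, with $\operatorname{Re}w_j=1$ and $|\operatorname{Im}w_j|\le\pi/h$. There $|\phi(\xi_j)|\le Ch|w_j|$ and, for $h\le1$, $\operatorname{Re}\phi(\xi_j)\ge ah$. Thus $|\tilde A_\sigma(\xi)|\le C|w|^{d^2}$, and $\tilde A_\sigma(\xi)\to A_\sigma(w)$ as $h\to0$.

Multiply \eqref{eq:TW} by $f(hl)$ and sum over $l$. The Riemann sums $h^d\sum_lf(hl)e^{hw\cdot l}$ converge to $\hat f(w)$. By summation by parts they are $O(|w|^{-N})$ on the contours for every $N$, uniformly in $h$. Let $h\to0$ and $hk\to x$. Dominated convergence gives \eqref{eq:initial}.

\emph{Step 3: identification.} The function $u(t,x)=\int K_t(x,y)f(y)dy$ extends smoothly to $t=0$, solves \eqref{eq:pde}, and has $u(0,\cdot)=f$ on $S$. For bounded $t$, it and its derivatives are $O(e^{-\one\cdot x})$. By It\^o's formula and Lemma \ref{lem:tail}, $u(t-s,Z_s)$ is a martingale. So $K_t(x,\cdot)$ is the density of $Z_t$ in the interior of $S$.

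By the occupation times formula for $g_i(Z)$, the process spends zero time on $\partial S$. Hence, for almost every $s\in(0,t)$, the variable $Z_s$ has a density and $\P_w(Z_{t-s}\in\partial S)=0$ for almost every $w$. The Markov property gives $\P_x(Z_t\in\partial S)=0$.

\emph{Step 4: bounds.} Let $K^0_t(x,y)=K_t(x,y+pt\one)$ be the density without drift. By Brownian scaling it suffices to treat $K_1^0$. For fixed $t$, formula \eqref{eq:K} gives the crude bound $|\partial^jK^0_t(x,y)|\le C_{j,t}e^{\sqrt d|y-x|}$. Consider
\[
K_1^0(x,y)=\int_SK^0_{1/2}(x,w)K^0_{1/2}(w,y)\,dw .
\]
Where $|w-x|\ge|w-y|$, the second factor is at most $Ce^{\sqrt d|w-x|}$, and $|w-x|\ge|x-y|/2$. By Lemma \ref{lem:tail} this region contributes at most $Ce^{-a|x-y|^2}$. The symmetry handles the other region.

Every point of $S\times S$ is a vertex of a translate, inside $S\times S$, of one fixed parallelepiped. On it we apply the interpolation inequality $\|F\|_{C^j}^2\le C_j\|F\|_{C^0}\|F\|_{C^{2j}}$. The Gaussian bound on $K_1^0$ and the crude bound on its derivatives give the upper bounds in \eqref{eq:Kbounds}.

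For the lower bound, let $U_x$ be the set of points of $S$ within distance $C_1$ of $x$ and at distance more than $1/C_1$ from $\partial S$. If $C_1$ is large, the upper bound and the symmetry show that $\int_{U_x}K^0_{1/3}(x,w)dw$ and $\int_{U_y}K^0_{1/3}(w',y)dw'$ are at least $1/2$. For $w\in U_x$ and $w'\in U_y$, the tube of radius $1/C_1$ about the segment $[w,w']$ lies inside $S$, by convexity. A Brownian bridge from $w$ to $w'$ stays in this tube with probability at least $a$. Comparison with Brownian motion killed on $\partial S$ gives $K^0_{1/3}(w,w')\ge ae^{-C|w-w'|^2}$. The Chapman--Kolmogorov equation completes the proof.
\end{proof}

\section{Proof of the local limit theorems}\label{sec:llt}

Extend $P_n$ to $S\times S$ by $P_n(x,y)=P_n([x],[y])$, and compose kernels by integrating over $S$. Since cells have volume one, $P_kP_m=P_{k+m}$. Put $D_n=P_n-K_n$. We first estimate $D_k$ after smoothing by $K_m$.

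\begin{lemma}\label{lem:weak}
Fix $\lambda\in(0,1)$, and let $n=k+m$ with $k\ge1$ and $m\ge\lambda n$. With constants depending also on $\lambda$, for $x\in\Lambda$ and $y\in S$,
\begin{equation}\label{eq:duhamel}
(D_kK_m)(x,y)=\sum_{j<k}\E_x\big[b(X_j)\cdot\nabla K_{n-j-1}(X_j+p\one,y);\ \rho(X_j)\le1\big]+O(n^{-1/2})G_n(x,y).
\end{equation}
Moreover, for all $x,y\in S$,
\begin{equation}\label{eq:weak}
|(D_kK_m)(x,y)|\le\frac{C\,\Theta_n(x)}{\sqrt n}G_n(x,y),\qquad
|(K_mD_k)(x,y)|\le\frac{C\,\Theta_n(y)}{\sqrt n}G_n(x,y).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Kbounds}, moving an argument of $K_m$ or $K_n$ within a cell produces an error $O(n^{-1/2})G_n$. We may therefore work with lattice sums.

Let $w\in\Lambda$ and $t\ge1$. By \eqref{eq:pde} and \eqref{eq:Kbounds},
\[
K_{t+1}(w,y)=\big(K_t+\tfrac v2\Delta K_t\big)(w+p\one,y)+O(t^{-2})G_t(w,y).
\]
Expand $K_t(X_1,y)$ about $w+p\one$. Off $\partial S$ the increment has mean $p\one$ and covariance $vI$. Hence
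\[
\E_wK_t(X_1,y)-K_{t+1}(w,y)=b(w)\cdot\nabla K_t(w+p\one,y)+O\big(t^{-3/2}+t^{-1}1_{\{w\in\partial S\}}\big)G_t(w,y).
\]
By Lemma \ref{lem:drift}(b) and the boundary condition, the gradient term vanishes unless $c\ge2$ and $\rho(w)\le1$.

Take $t=n-j-1$, multiply by $P_j(x,w)$, and sum over $w$ and $j<k$. The left side telescopes to $\E_xK_m(X_k,y)-K_n(x,y)$. Since $t\ge\lambda n$, Lemma \ref{lem:gauss} gives
\begin{equation}\label{eq:product}
P_j(x,w)G_{n-j-1}(w,y)\le CG_{j+1}(x,w)G_n(x,y).
\end{equation}
By \eqref{eq:sums}, the error terms add up to at most $C(n^{-1/2}+n^{-1}\sum_{j=1}^nj^{-1/2})G_n(x,y)$. This proves \eqref{eq:duhamel}.

In the same way, the sum in \eqref{eq:duhamel} is bounded by $Cn^{-1/2}G_n(x,y)\sum_{j=1}^nj^{-1}e^{-a\rho(x)^2/j}$, and it vanishes if $c=1$ or $d\le2$. This gives the first bound in \eqref{eq:weak}. The second follows from the mirror symmetry of $P$ and $K$.
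\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:llt}}]
We prove the bound for all $x,y\in S$. For $n=k+m$,
\begin{equation}\label{eq:split}
D_n=D_kK_m+P_kD_m=D_kK_m+K_kD_m+D_kD_m .
\end{equation}
Let $E_n=\sup_x\int_S|D_n(x,y)|dy$.

We first show that $E_n\to0$. Use the first identity in \eqref{eq:split} with $m=\lceil\lambda n\rceil$ and $\lambda$ small. The term $D_kK_m$ contributes $o(1)$ by \eqref{eq:weak}. By \eqref{eq:sums}, the points $w$ with some gap below $\lambda^{1/4}\sqrt n$ have $P_k(x,\cdot)$-mass at most $C\lambda^{1/4}$ for large $n$. Started from any other $w$, both processes avoid $\partial S$ up to time $m$, except with probability $Ce^{-a/\sqrt\lambda}$. The de Moivre--Laplace theorem then gives $\int|D_m(w,y)|dy\le Ce^{-a/\sqrt\lambda}+o(1)$. So $\limsup E_n\le C\lambda^{1/4}$ with $C$ independent of $\lambda$, and $E_n\to0$.

Now take $k=\lfloor n/2\rfloor$, and put $\delta_n=n^{-1/2}\log(n+1)$. The second identity in \eqref{eq:split} and \eqref{eq:weak} give $E_n\le C\delta_n+E_kE_m$. For large $n$ we have $E_k\le1/4$ and $\delta_m\le2\delta_n$. By induction, $E_n\le C\delta_n$.

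It follows that $|D_kD_m|\le E_k\sup|D_m|\le C\delta_nn^{-d/2}$, and then \eqref{eq:split} gives $|D_n|\le C\delta_nn^{-d/2}$. Since also $|D_n|\le CG_n$, we obtain $|D_n|\le C\delta_n^{3/4}G_n$ for all $n$. Therefore $|D_kD_m|\le C\delta_n^{3/2}G_n\le Cn^{-1/2}G_n$. One more use of \eqref{eq:split} and \eqref{eq:weak} gives
\begin{equation}\label{eq:final}
D_n(x,y)=(D_kK_m)(x,y)+O\big(n^{-1/2}\Theta_n(y)\big)G_n(x,y),\qquad k=\lfloor n/2\rfloor,\ n\ge2 .
\end{equation}
The theorem follows from \eqref{eq:weak}, the case $n=1$ being trivial.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:shift}}]
Constants $C$ may now depend on $x$. We have $K_n(x,y)=K_n(0,y)+O(n^{-1/2})G_n(0,y)$. So Theorem \ref{thm:llt} covers the cases $c=1$ and $d\le2$, in which $\beta=0$. Assume $c\ge2$ and $d\ge3$. By \eqref{eq:final}, we must evaluate the sum in \eqref{eq:duhamel} with $k=\lfloor n/2\rfloor$.

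\emph{Step 1: freezing the gradient.} Differentiate $s\mapsto\nabla K_{n-s(j+1)}(s(w+p\one),y)$ on $[0,1]$. By \eqref{eq:pde}, this amounts to applying the operator $(w-pj\one)\cdot\nabla-\frac v2(j+1)\Delta$. Using \eqref{eq:Kbounds} and arguing as for \eqref{eq:product}, we get
\[
P_j(x,w)\big|\nabla K_{n-j-1}(w+p\one,y)-\nabla K_n(0,y)\big|\le C\,\frac{\sqrt{j+1}}n\,G_{j+1}(x,w)G_n(0,y).
\]
By \eqref{eq:sums}, the sum of this over $\rho(w)\le1$ and $j<k$ is $O(n^{-1/2})G_n(0,y)$. So we may replace every gradient in \eqref{eq:duhamel} by $\nabla K_n(0,y)$.

This vector is orthogonal to all the $R_i$. It is therefore a multiple of $\ell=(1,-p,\dots,(-p)^{d-1})$, and the sum becomes
\begin{equation}\label{eq:main}
\frac{\one\cdot\nabla K_n(0,y)}{\one\cdot\ell}\sum_{j<k}\E_x\big[\ell\cdot b(X_j);\ \rho(X_j)\le1\big].
\end{equation}

\emph{Step 2: the drift of three balls.} By \eqref{eq:sums}, the probability that three gaps of $X_j$ are at most $2$ is $O(j^{-3/2})$, which is summable. In the remaining configurations with $\rho\le1$ there is one index $i$ with $g_i+g_{i+1}\le1$, and all other gaps are at least $3$. The other balls then move freely.

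If $(g_i,g_{i+1})=(1,0)$, then $b=pR_{i+1}$ and $\ell\cdot b=0$. For the other two cases, the table lists the increments of the three coordinates. The top row records which of the three pick-up attempts succeed.
\[
\begin{array}{c|ccccccc}
(g_i,g_{i+1})&100&010&001&110&101&011&111\\\hline
(0,1)&110&010&001&221&111&011&232\\
(0,0)&111&011&001&222&122&022&333
\end{array}
\]
When $c=2$, the entry $333$ is replaced by $222$. The case $(0,1)$ gives $(b_i,b_{i+1},b_{i+2})=p(p,\,1+p^2,\,p)$, so again $\ell\cdot b=0$. The case $(0,0)$ gives
\[
(b_i,b_{i+1},b_{i+2})=p\,(p+p^2,\ 1+2p-p^2,\ 2)-1_{\{c=2\}}\,p^3(1,1,1),
\]
so $\ell\cdot b=(-p)^{i-1}\kappa$. Thus only $3$-solitons contribute.

By Theorem \ref{thm:llt}, \eqref{eq:Kbounds} and scaling,
\[
\P_x\big(g_i(X_j)=g_{i+1}(X_j)=0\big)=\frac{\alpha_i}j+O(j^{-3/2}\log j),\qquad j\ge2.
\]
Hence \eqref{eq:main} equals $(\beta\log n+O(1))\,\one\cdot\nabla K_n(0,y)$. By Taylor's formula this is
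\[
K_n((\beta\log n)\one,y)-K_n(0,y)+O(n^{-1/2})G_n(0,y),
\]
which proves the estimate.

\emph{Step 3: the constant for $d=3$.} The projection of $S$ on $\one^\perp$ is a wedge of angle $\pi/3$. Use polar coordinates $(r,\vartheta)$ there, with $\vartheta=0$ on $\{g_1=0\}$. Let $\gamma=(1+p)/(\sqrt3\,\eps)$. The function $\psi=\log r+\gamma\vartheta$ is harmonic and satisfies $R_i\cdot\nabla\psi=0$ on $\{g_i=0\}$ for $i=1,2$. The projection of $Z_t$ has density $\sqrt3\,\alpha_1/t$ at the vertex.

Let $F$ be smooth, zero near $-\infty$ and of slope one near $+\infty$. By It\^o's formula, as $t\to\infty$,
\[
\frac d{dt}\E_0F(\psi(Z_t))=\frac v2(1+\gamma^2)\,\E_0\big[(r^{-2}F''(\psi))(Z_t)\big]
\sim\frac v2(1+\gamma^2)\,\frac\pi3\,\frac{\sqrt3\,\alpha_1}t .
\]
By scaling, $\E_0F(\psi(Z_t))\sim\frac12\log t$. Since $1+\gamma^2=4(1-v)/(3\eps^2)$, we find $\alpha_1=3\sqrt3\,\eps/(4\pi p(1-v))$. Finally $\one\cdot\ell=1-v$.
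\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:tv}}]
By \eqref{eq:Kbounds}, $\P_z([Z_n]=y)=K_n(z,y)+O(n^{-1/2})G_n(z,y)$. Since the logarithm is locally integrable, $\sum_y\Theta_n(y)G_n(z,y)\le C$. Summing Theorems \ref{thm:llt} and \ref{thm:shift} over $y$ gives (b) and the upper bounds in (a). Summing Theorem \ref{thm:shift} against $y_i-pn$ gives (c).

For the lower bound in (a), first let $d=3$ and $x=0$, so that $\beta>0$. By Theorem \ref{thm:shift} and Taylor's formula,
\[
\dtv(X_n,[Z_n])=\frac{\beta\log n}{2\sqrt n}\int_S|\one\cdot\nabla K_1(0,y)|\,dy+O(n^{-1/2}).
\]
The integral is positive, because $K_1(s\one,y)=K_1(0,y-s\one)$ and a probability density is not translation invariant. For $d>3$, fix $n$, keep the first three coordinates of $x$ at $0$, and send the others to $+\infty$. The laws of the first three coordinates of $X_n$ and $[Z_n]$ converge in total variation to those for three balls.
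\end{proof}

\section{Proof of the strong approximation}\label{sec:strong}

\subsection{Coupling tools}
We freely glue couplings that share a marginal. We use two classical results.

\emph{The KMT theorem} \cite{KMT}. Bounded, centered, independent and identically distributed variables can be coupled with independent centered Gaussians of the same variance so that, for $m\ge2$, the largest difference of the first $m$ partial sums exceeds $u$ with probability at most $m^Ce^{-au}$. The constants depend on the law.

\emph{Goldstein's theorem} \cite{Go}; see also \cite[Chapter 4]{Th}. Two random sequences $U,U'$ in a Polish space can be coupled so that, for every $k$, the probability that they differ at some time $j\ge k$ equals $\dtv((U_j)_{j\ge k},(U'_j)_{j\ge k})$. This tends to zero if the two laws agree on the tail $\sigma$-field.

The Hellinger distance is defined by $\dH^2(\mu,\nu)=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$. Its square is at most $2\dtv$ and at most the relative entropy. For every event $A$,
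\begin{equation}\label{eq:event}
\mu(A)\le2\nu(A)+2\dH^2(\mu,\nu).
\end{equation}
The next lemma is a standard estimate (compare \cite[Section V.4]{JS}), and we include the short proof.

\begin{lemma}\label{lem:chain}
Let $\mathsf P$ and $\mathsf Q$ be laws of a random sequence, and let $h_k$ be the Hellinger distance between the two conditional laws of the $k$th term given the earlier ones. If $H=\E_{\mathsf P}\sum_kh_k^2$, then $\dtv(\mathsf P,\mathsf Q)\le2\sqrt H+9H$.
\end{lemma}

\begin{proof}
It suffices to treat finite sequences. Let $(1+\xi_k)^2$, with $\xi_k\ge-1$, be the density of the absolutely continuous part of the $k$th conditional law under $\mathsf Q$ with respect to that under $\mathsf P$. Under $\mathsf P$, given the past, $\xi_k$ has mean $-h_k^2/2$ and second moment at most $h_k^2$. Since $\log(1+\xi)\ge\xi-\xi^2$ for $\xi\ge-1/2$, and $4\xi^2\ge1$ otherwise,
\[
\dtv(\mathsf P,\mathsf Q)\le2\,\E_{\mathsf P}\Big(1-\prod_k(1+\xi_k)\Big)_+
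\le2\,\E_{\mathsf P}\Big|\sum_k\xi_k\Big|+8\,\E_{\mathsf P}\sum_k\xi_k^2\le2\sqrt H+9H.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:start}
The chains $(X_k)$ and $(Z_k)$ have trivial tail $\sigma$-fields. Copies $Z,Z'$ of the SRBM started at $z,z'$ can be coupled so that $Z_k=Z'_k$ for all large integers $k$ and, for $n\ge2$,
\begin{equation}\label{eq:lip}
\E\max_{k\le n}|Z_k-Z'_k|\le C(1+|z-z'|)\log^2n .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Kbounds}, $\dtv(Z_k,Z'_k)\le C|z-z'|/\sqrt k$. By Theorem \ref{thm:llt}, the corresponding distance for $X$ also tends to zero. So, for either chain, the conditional probability of a tail event given the state at a fixed time does not depend on that state. L\'evy's zero-one law gives triviality.

In Goldstein's coupling, let $T$ be the time from which $Z_k=Z'_k$. Then $\P(T>k)\le C|z-z'|/\sqrt k$, so $\E\sqrt{T\wedge n}\le1+C|z-z'|\log n$. Let $\Upsilon=\max_{1\le k\le n}|Z_k-z-pk\one|/\sqrt k$, and define $\Upsilon'$ likewise. The maximum in \eqref{eq:lip} is at most $|z-z'|+(\Upsilon+\Upsilon')\sqrt{T\wedge n}$. By Lemma \ref{lem:tail}, $\E[\Upsilon;\Upsilon>\log n]\le C/\sqrt n$. This proves \eqref{eq:lip}.
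\end{proof}

\subsection{Two balls}
For $d=2$ we have $Z=\Phi(Z_0+pt\one+\sqrt vB)$, where
\[
\Phi(f)_t=f_t+\frac{R_1}{1-q}\sup_{s\le t}\big(-g_1(f_s)\big)_+ .
\]
The map $\Phi$ is Lipschitz in the supremum norm.

\begin{proposition}\label{prop:two}
Let $d\le2$, $X_0=Z_0=x\in\Lambda$ and $m\ge2$. One can couple $X$ with $B$ so that $\P(\Delta_m>u)\le m^Ce^{-au}$ for all $u>0$.
\end{proposition}

\begin{proof}
Call two processes \emph{close} if they admit a coupling with a bound of this form up to time $m$. Closeness is transitive. Let $V$ be the walk with independent Bernoulli$(p)$ increments in each coordinate. By the KMT theorem, $V$ is close to $pt\one+\sqrt vB$. This settles $d=1$. For $d=2$ it shows that $Y=\Phi(x+V)$ is close to $Z$. If $c=1$ then $Y$ has the law of $X$. It remains to show that $X$ is close to $Y$ when $c\ge2$.

\emph{Step 1: conditioning on the gap.} At a positive gap, $X$ and $Y$ have the same increments in law. At gap zero, $X$ moves according to \eqref{eq:pair}, while $Y$ moves by
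\[
(0,0),\ (0,1),\ (1/\eps,1/\eps),\ (1,1)\quad\text{with probabilities}\quad\eps^2,\ v,\ v,\ p^2 .
\]
The two gap processes thus have the same law. Make them equal and condition on the whole gap path. The increments of each process are then independent. At steps that change the gap, they are deterministic and equal for $X$ and $Y$.

Call the other steps \emph{idle}, and number them $1,2,\dots$. An idle increment is a random multiple of $\one$. At a positive gap the multiple has the same law for $X$ and $Y$. At gap zero the two laws differ, but they have the same mean, because $v+2p^2=v/\eps+p^2$. All three laws are bounded and nondegenerate.

Let $M\in[m,2m)$ be a power of two, and let $\mathcal A\subset\{1,\dots,M\}$ index the idle steps taken at gap zero. Apply the KMT theorem separately to the indices in $\mathcal A$ and outside $\mathcal A$. Conditionally on the gap path, the centered sums of the multiples for $X$ and $Y$ are close to Gaussian walks $\Xi$ and $\Xi'$. Their step variances $\nu(j)$ and $\nu'(j)$ lie in $[a,C]$ and agree for $j\notin\mathcal A$.

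\emph{Step 2: coupling the Gaussian walks.} Regard $\nu$ as a measure on $\{1,\dots,M\}$. Expansion in the Haar basis of $L^2(\nu)$ gives
\[
\Xi_k=\frac{\nu[1,k]}{\sqrt{\nu[1,M]}}\,\chi_0+\sum_I\frac{\nu(I_-\cap[1,k])\,\nu(I_+)-\nu(I_+\cap[1,k])\,\nu(I_-)}{\sqrt{\nu(I_-)\nu(I_+)\nu(I)}}\,\chi_I .
\]
Here $I$ runs over dyadic intervals of length at least two, with halves $I_\pm$, and the $\chi$'s are independent standard Gaussians. Use the same $\chi$'s for $\Xi'$.

The coefficient of $\chi_I$ vanishes unless $k\in I$. As a function of the masses appearing in it, it has derivatives $O(|I|^{-1/2})$. So it changes by at most $C|\mathcal A\cap I|/\sqrt{|I|}$ when $\nu$ is replaced by $\nu'$. The same holds for $\chi_0$, with $I=[1,M]$.

Let $\{k\}=I_0\subset I_1\subset\cdots$ be the dyadic intervals containing $k$. Put $J_0=I_0$ and $J_j=I_j\setminus I_{j-1}$; these are disjoint intervals. The conditional variance $s_k$ of $\Xi_k-\Xi'_k$ satisfies
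\[
s_k\le C\sum_j\frac{|\mathcal A\cap I_j|^2}{2^j}\le C\sum_j\frac{|\mathcal A\cap J_j|^2}{|J_j|},
\]
by Young's inequality for convolution with the sequence $2^{-j/2}$.

\emph{Step 3: averaging over the gap.} Given the past, each step is idle with probability at least $p^2+\eps^2\ge1/2$. So the idle steps indexed by an interval $J$ are completed within $4|J|$ steps of the preceding idle step, except with conditional probability $e^{-a|J|}$. By the bound on $N_{4|J|}$ in Lemma \ref{lem:tail}, and since $|\mathcal A\cap J|\le|J|$, the conditional expectation of $\exp(a|\mathcal A\cap J|^2/|J|)$ is at most $C$.

Apply this to the $O(\log M)$ intervals $J_j$ in chronological order. We get $\E e^{as_k}\le M^C$. Hence, for a small $\lambda>0$,
\[
\E e^{\lambda|\Xi_k-\Xi'_k|}\le2\,\E e^{\lambda^2s_k/2}\le2M^C .
\]
A union bound over $k\le M$ completes the proof.
\end{proof}

\subsection{One time segment}
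We return to general $d$. Put $m(r)=\lfloor r^2/\log^2r\rfloor$. By Lemma \ref{lem:tail}, up to time $m(r)$ both $X$ and $Z$ stay within $r/20$ of their starting point plus $pt\one$, except with probability $Ce^{-a\log^2r}$. We call such a path \emph{confined}.

\begin{lemma}\label{lem:segment}
There are $C_0,r_0$ and $\theta\in(0,1/2]$ with the following property. Let $r\ge r_0$, $m=m(r)$, $x\in\Lambda$, $z\in S$ and $|x-z|\le2C_0\log r$. Then $(X_t)_{t\le m}$, started at $x$, can be coupled with a continuous $S$-valued process $(\hat Z_t)_{t\le m}$, started at $z$, so that:
\begin{enumerate}
\item[(a)] the squared Hellinger distance between the laws of $\hat Z$ and of the SRBM started at $z$ is at most $Cr^{-1-\theta}$;
\item[(b)] outside an event of probability $Cr^{-1-\theta}$, the path $X$ is confined, $|X_m-\hat Z_m|\le C_0\log r$, and
\[
\sup_{t\le m}|X_t-\hat Z_t|\le\begin{cases}C\log r&\text{if }\rho(x)\ge r,\\r&\text{if }\rho(x)<r.\end{cases}
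\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: $\rho(x)\ge r$.} No two consecutive gaps of $x$ are both below $r/2$. Cutting at the gaps of size at least $r/2$ splits the balls into blocks of size one or two. Let $X'$ be the chain in which the blocks evolve independently. Let $\Phi$ now act on each pair separately, and as the identity on single coordinates. A confined path of $X$ agrees with $X'$ driven by the same coins. A confined SRBM path started at $x$ or $z$ is the image under $\Phi$ of its driving path.

By Proposition \ref{prop:two} we can couple $X'$ with $Z'=\Phi(x+pt\one+\sqrt vB)$ so that
\[
\sup_{t\le m}|X'_t-Z'_t|\le C_0\log r
\]
with probability at least $1-Cr^{-2}$. This fixes $C_0$. Define
\[
\hat Z=\Phi\Big(z+pt\one+\sqrt vB+\int_0^tu_s\,ds\Big),
\]
where the adapted drift $u$ is chosen as follows.

On $[0,m/2]$, for each pair $(i,i+1)$, give coordinate $i+1$ the drift $-2(g_i(z)-g_i(x))/m$ until $g_i(\hat Z)=g_i(Z')$. Before then, reflection acts only on the smaller of the two gaps. So they meet by time $m/2$, and they agree afterwards. On $[m/2,m]$ take $u=-2(\hat Z_{m/2}-Z'_{m/2})/m$. This drift has equal coordinates within each pair, so it does not affect the reflection. Hence $\hat Z_m=Z'_m$.

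Since $\Phi$ is Lipschitz, $\sup_{t\le m}|\hat Z_t-Z'_t|\le C\log r$ and $|u|\le C(\log r)/m$. By Girsanov's theorem, the relative entropy of the law of $\hat Z$ with respect to that of $\Phi(z+pt\one+\sqrt vB)$ is at most
\[
\frac1{2v}\E\int_0^m|u_s|^2ds\le\frac{C\log^4r}{r^2}.
\]
The latter law is within total variation $Ce^{-a\log^2r}$ of the SRBM law. So (a) and (b) hold for any $\theta\le1/2$. By \eqref{eq:event}, $\hat Z$ leaves $S$ with probability at most $Cr^{-1-\theta}$. On that event replace it by the constant path $z$, which does not increase the distance in (a).

\emph{Case 2: $\rho(x)<r$.} Let $\hat Z_m$ be uniform in the cell of $X_m$, and join $z$ to $\hat Z_m$ by an SRBM bridge. The distance in (a) is then the distance between the densities $P_m(x,\cdot)$ and $K_m(z,\cdot)$. By Theorem \ref{thm:llt} and \eqref{eq:Kbounds},
\[
|P_m(x,y)-K_m(z,y)|\le C\,\frac{\log^2r}r\,G_m(z,y),\qquad y\in S .
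\]
For $f\ge0$ and $g>0$ we have
\[
(\sqrt f-\sqrt g)^2\le\min\{|f-g|,|f-g|^2/g\}\le|f-g|^{1+2\theta}g^{-2\theta}.
\]
Choose $\theta$ so small that the Gaussian decay of $G_m$ dominates the growth of $K_m^{-2\theta}$ allowed by \eqref{eq:Kbounds}. Integrating, the squared distance is at most $C(r^{-1}\log^2r)^{1+2\theta}\le Cr^{-1-\theta}$. This proves (a). By \eqref{eq:event}, $\hat Z$ is confined outside an event of probability $Cr^{-1-\theta}$. Since $|X_m-\hat Z_m|\le C$, part (b) follows for $r_0$ large.
\end{proof}

\subsection{Joining the segments}
Fix a real number $n$ with $\log n\ge r_0$. Define stopping times for $X$ by $T_0=0$ and
\begin{equation}\label{eq:times}
r_k=\min\Big\{\sqrt{n+T_k},\ \max\{\log(n+T_k),\rho(X_{T_k})\}\Big\},\qquad T_{k+1}=T_k+m(r_k).
\end{equation}

\begin{lemma}\label{lem:count}
For $s\ge\log n$ and $t\ge1$,
\[
\E\,\#\{k:T_k\le t,\ s\le r_k<2s\}\le C\log^2s\,\log(t+s).
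\]
\end{lemma}

\begin{proof}
Each segment counted has length at least $m(s)$. Those with $r_k=\sqrt{n+T_k}$ start before time $4s^2$, so there are at most $C\log^2s$ of them. The others start at a point with $\rho<2s$. By Lemma \ref{lem:tail}, with conditional probability at least $1/2$ we have $\rho\le3s$ during their first $m(s)$ steps. By \eqref{eq:sums}, their expected number is at most
\[
\frac2{m(s)}\sum_{j\le t+s^2}\P(\rho(X_j)\le3s)\le\frac{Cs^2}{m(s)}\log(t+s).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:strong}}]
\emph{Part (c).} Take $n=e^u$; we may assume $u\ge r_0$. Start from $X_0=\hat Z_0=x$. On $[T_k,T_{k+1}]$, use the coupling of Lemma \ref{lem:segment} with $r=r_k$ and starting points $X_{T_k}$, $\hat Z_{T_k}$. Say that the segment \emph{fails} if the conclusion of Lemma \ref{lem:segment}(b) does not hold. After the first failure, continue $X$ and $\hat Z$ independently as an SBBS and an SRBM. Call the resulting law $\mathsf P$. Under $\mathsf P$, the process $X$ is an SBBS.

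The hypothesis of the lemma is maintained until the first failure. Indeed, on a successful segment $\rho(X)$ decreases by at most $r_k/10$, so $r_{k+1}\ge r_k/2$. The distance at time $T_{k+1}$ is then at most $C_0\log r_k\le2C_0\log r_{k+1}$.

If $\rho(X_{T_k})<r_k$, then $r_k=\log(n+T_k)$. In all cases $\log r_k\le\log(n+T_k)$. Hence, if no segment fails,
\begin{equation}\label{eq:success}
|X_t-\hat Z_t|\le C\log(n+t)\quad\text{for all }t\ge0 .
\end{equation}

If $r_k<2s$ then $T_k\le e^{2s}$. Summing Lemma \ref{lem:count} over $s=u,2u,4u,\dots$ gives
\begin{equation}\label{eq:total}
\E\sum_kr_k^{-1-\theta}\le C\sum_ss^{-\theta}\log^2s\le Cu^{-\theta/2}.
\end{equation}
So the probability that some segment fails is at most $Cu^{-\theta/2}$.

Define a second law $\mathsf Q$, segment by segment. First draw the piece of $\hat Z$ from the true SRBM law. Then draw the piece of $X$ from the same conditional law, given the past and the piece of $\hat Z$, as under $\mathsf P$. The length of each segment is determined before it starts, so $\hat Z$ is an SRBM under $\mathsf Q$ by the Markov property. The conditional laws of the $k$th pair of pieces under $\mathsf P$ and $\mathsf Q$ are at squared Hellinger distance at most $Cr_k^{-1-\theta}$. Lemma \ref{lem:chain} and \eqref{eq:total} give $\dtv(\mathsf P,\mathsf Q)\le Cu^{-\theta/4}$.

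We can therefore couple $\hat Z$, under $\mathsf P$, with an SRBM $Z$ so that $Z=\hat Z$ outside an event of probability $Cu^{-\theta/4}$. With \eqref{eq:success}, this proves (c).

\emph{Part (a).} Fix $u$ for which the event in (c) has positive probability, and let $(X',Z')$ have the law of the coupled pair conditioned on it. The law of $(X'_k)$ is absolutely continuous with respect to that of the SBBS, whose tail is trivial by Lemma \ref{lem:start}. So the two laws agree on the tail $\sigma$-field. By Goldstein's theorem, $X'$ can be coupled with an SBBS $X$ so that $X_k=X'_k$ for all large $k$, almost surely. In the same way, $Z'$ can be coupled with an SRBM $Z$ so that $Z_k=Z'_k$ for all large integers $k$.

Gluing the three couplings gives $\limsup_k|X_k-Z_k|/\log k\le C$ almost surely. By Lemma \ref{lem:tail} and the Borel--Cantelli lemma, the oscillation of $Z$ on $[k,k+1]$ is almost surely $O(\sqrt{\log k})$. This proves (a).

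\emph{Part (b).} The sum $\one\cdot X$ grows by at most $2d^2$ per step, while $\one\cdot(Z_t-\sqrt vB_t)$ is nondecreasing. Let $m=\lfloor a\log n\rfloor$ with $a$ small. On a given interval of length $m$, the process $\sqrt v\,\one\cdot B$ gains at least $3d^2m$ with probability at least $e^{-Cm}\ge n^{-1/2}$. There are $\lfloor n/m\rfloor$ disjoint such intervals in $[0,n]$, with integer endpoints. So, outside an event of probability $\exp(-\lfloor n/m\rfloor n^{-1/2})$, the sum $\one\cdot Z$ gains at least $3d^2m$ on one of them. In any coupling this forces $\Delta_n\ge m/2$. The Borel--Cantelli lemma gives (b).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:wass}}]
The lower bound follows from the proof of Theorem \ref{thm:strong}(b). For the upper bound it suffices, by Lemma \ref{lem:tail}, to consider the integer times $0,\dots,n$.

Use the times \eqref{eq:times}. Let $Y^k$ follow $X$ up to time $T_k$ and then continue as an SRBM. Then $Y^0$ is an SRBM, and $Y^n=X$ up to time $n$. We compare $Y^k$ with $Y^{k+1}$, keeping them equal up to time $T_k$.

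On $\{T_k<n\}$, they can be coupled on $[T_k,T_{k+1}]$ with conditional expected supremum distance at most $C\log n$. If $\rho(X_{T_k})<r_k$, any coupling will do, because $\sqrt{m(r_k)}\le\log(2n)$. Otherwise apply Proposition \ref{prop:two} to each block, as in Case 1 of Lemma \ref{lem:segment}. Paths that are not confined contribute $O(1)$, by Lemma \ref{lem:tail} and the Cauchy--Schwarz inequality.

From time $T_{k+1}$ on, both processes are SRBMs, and we couple them by \eqref{eq:lip}. The Wasserstein distance between $Y^k$ and $Y^{k+1}$, in the maximum norm, is thus at most $C\,\P(T_k<n)\log^3n$. On $\{T_k<n\}$ we have $r_k\le\sqrt{2n}$. Summing Lemma \ref{lem:count} over $O(\log n)$ dyadic scales gives $\sum_k\P(T_k<n)\le C\log^4n$. The triangle inequality completes the proof.
\end{proof}

\begin{thebibliography}{KKLL}

\bibitem[BL]{BL} E. Bashtova and E. Lenena, \emph{Jackson network in a random environment: strong approximation}, arXiv:2010.14582.

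\bibitem[BB]{BB} R. F. Bass and K. Burdzy, \emph{Uniqueness for the Skorokhod problem in an orthant: critical cases}, arXiv:2407.05140.

\bibitem[CDG]{CDG} Z.-Q. Chen, J. G. Dai and J. Guang, \emph{Functional limits of generalized Jackson networks in multi-scale heavy traffic}, arXiv:2508.17015.

\bibitem[DW]{DW} J. G. Dai and R. J. Williams, \emph{Existence and uniqueness of semimartingale reflecting Brownian motions in convex polyhedrons}, Theory Probab. Appl. \textbf{40} (1996), 1--40.

\bibitem[ER]{ER} P. Erd\H{o}s and A. R\'enyi, \emph{On a new law of large numbers}, J. Analyse Math. \textbf{23} (1970), 103--111.

\bibitem[GL]{GL} G. Genovese and R. Luc\`a, \emph{Local central limit theorem for a random walk perturbed in one point}, arXiv:1605.06227.

\bibitem[Go]{Go} S. Goldstein, \emph{Maximal coupling}, Z. Wahrsch. Verw. Gebiete \textbf{46} (1979), 193--204.

\bibitem[GK]{GK} E. Gutkin and M. Kac, \emph{Propagation of chaos and the Burgers equation}, SIAM J. Appl. Math. \textbf{43} (1983), 971--980.

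\bibitem[HMS]{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields \textbf{149} (2011), 223--259.

\bibitem[Ho]{Ho} L. Horv\'ath, \emph{Strong approximations of open queueing networks}, Math. Oper. Res. \textbf{17} (1992), 487--508.

\bibitem[JS]{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem[KKLL]{KKLL} D. Keating, M. Kim, E. Loeser and H. Lyu, \emph{Diffusive scaling limit of stochastic box-ball systems and PushTASEP}, arXiv:2509.20779.

\bibitem[KMT]{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. I, II}, Z. Wahrsch. Verw. Gebiete \textbf{32} (1975), 111--131; \textbf{34} (1976), 33--58.

\bibitem[Na]{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

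\bibitem[SS]{SS} T. Sasamoto and H. Spohn, \emph{Point-interacting Brownian motions in the KPZ universality class}, Electron. J. Probab. \textbf{20} (2015), no. 87.

\bibitem[TS]{TS} D. Takahashi and J. Satsuma, \emph{A soliton cellular automaton}, J. Phys. Soc. Japan \textbf{59} (1990), 3514--3519.

\bibitem[Th]{Th} H. Thorisson, \emph{Coupling, Stationarity, and Regeneration}, Springer, 2000.

\bibitem[TW]{TW} C. A. Tracy and H. Widom, \emph{Integral formulas for the asymmetric simple exclusion process}, Comm. Math. Phys. \textbf{279} (2008), 815--844; erratum \textbf{304} (2011), 875--878; arXiv:0704.2633.

\bibitem[Wa]{Wa} J. Warren, \emph{Dyson's Brownian motions, intertwining and interlacing}, Electron. J. Probab. \textbf{12} (2007), 573--590.

\end{thebibliography}

\end{document}
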